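\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bSig}{\mathbf{\Sigma}}\newcommand{\bXi}{\mathbf{\Xi}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}

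\title{A Short Proof for the Capacity Region of Gaussian MIMO Broadcast Channels with Common and Confidential Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the two-user Gaussian multiple-input multiple-output (MIMO) broadcast channel that carries one common message and two confidential messages. Its capacity region was found by Ekrem and Ulukus and by Liu, Liu, Poor and Shamai. We give a short proof of their theorem for arbitrary channel matrices and an arbitrary covariance constraint. The converse rests on one observation: the mutual informations of any code are bounded by the tangent planes of the Gaussian rate functions, all evaluated at the same matrix. Its only non-elementary ingredient is the I-MMSE identity. The same argument gives the sum rate converse for the channel with common and private messages.
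\end{abstract}

\section{Introduction}

We consider a multi-antenna transmitter that serves two users over a Gaussian broadcast channel. Both users decode a common message. Each of them also decodes a confidential message, about which the other should learn asymptotically nothing.

Several special cases were solved before the full model. With one confidential message only, it is the MIMO wiretap channel \cite{KW,OH,LS}. The case of a common message and one confidential message is settled in \cite{LLL}, and that of two confidential messages in \cite{LLPS1}. The full capacity region is due to Ekrem and Ulukus \cite{EU1,EU2} and, independently, to Liu, Liu, Poor and Shamai \cite{LLPS2}.

These two converse proofs, the only ones we know of, follow the same plan. They restrict attention to invertible channel matrices, derive the KKT conditions of a non-convex weighted sum rate problem, and build an enhanced channel \cite{WSS} from the multipliers. They then use a single-letter outer bound for that channel and evaluate it with an extremal inequality quoted from \cite{WLSSV}. A limiting argument recovers general channel matrices. Neighboring models have been solved by factorization of concave envelopes \cite{GN,GP}, which requires the existence of optimal input distributions and a central limit argument.

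Here, we give a direct proof. Its main step, Lemma~\ref{lem:tangent}, is a tangent plane inequality that holds at \emph{every} covariance matrix, with no optimality condition as a hypothesis. We are therefore free to choose the covariance matrix after the code is given, and one directional derivative finishes the converse. We need no KKT multipliers, no single-letter outer bound, no quoted extremal inequality and no reduction to invertible channels. Since weighted sums of rates never appear, we also do not need to know that the Gaussian region is convex.

Several ingredients come from earlier work. Bounding a secrecy rate through a receiver that is stronger than both users is the enhancement idea of \cite{WSS,LS}. The explicit receiver and the optimal covariance matrix in Lemma~\ref{lem:diag} are essentially those of Bustin, Liu, Poor and Shamai \cite{BLPS}; see also \cite{KKK}. The proof of Lemma~\ref{lem:tangent} adapts the minimum mean-square error (MMSE) proofs of entropy power inequalities \cite{VG,GSV2}. It is also close to the perturbation method of \cite{LV,WLSSV} and to Lehec's proof of the Brascamp--Lieb inequality \cite{Lehec}. Lemma~\ref{lem:compare} is a Gaussian comparison in the spirit of \cite{AC}, and estimation-theoretic converses for \emph{degraded} broadcast channels appear in \cite{EU3,BPPS}. Our contribution is the tangent form of the inequality and the way it is used in Lemma~\ref{lem:compare}. For achievability we use the same general inner bound \cite{XCC} as the earlier proofs, but we evaluate it without a dirty-paper computation.

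\section{Channel Model and Main Result}

The channel is
\begin{align}
\bY_j=\bH_j\bX+\bN_j,\qquad j=1,2
\end{align}
where $\bX\in\mathbb{R}^t$, the $r_j\times t$ matrix $\bH_j$ is arbitrary, and $\bN_j$ is zero-mean Gaussian with covariance matrix $\bSig_j\succ\bzero$, independently across channel uses. The messages $W_0,W_1,W_2$ are independent and uniform, with rates $R_0,R_1,R_2$ in nats. A possibly stochastic encoder maps them to a $t\times n$ matrix $\bX^n$, whose columns are the $n$ channel inputs, subject to
\begin{align}
\frac1n E\left[\bX^n(\bX^n)^\top\right]\preceq\bS \label{eq:cov}
\end{align}
for a given $\bS\succeq\bzero$. A rate triple is achievable if, as $n\to\infty$, user $j$ decodes $(W_0,W_j)$ with vanishing error probability and
\begin{align}
I(W_1;W_0,W_2,\bY_2^n)=o(n),\qquad I(W_2;W_0,W_1,\bY_1^n)=o(n). \label{eq:secrecy}
\end{align}
We write $\mathcal{C}(\bS)$ for the closure of the set of achievable triples. For $\bG,\bK\succeq\bzero$, we use the shorthand
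\begin{align}
f_{\bG}(\bK)=\frac12\log|\bI+\bK\bG|,\qquad
\bG_j=\bH_j^\top\bSig_j^{-1}\bH_j,\qquad f_j=f_{\bG_j}
\end{align}
so that $f_j(\bK)=\frac12\log\left(|\bH_j\bK\bH_j^\top+\bSig_j|/|\bSig_j|\right)$. The theorem identifies $\mathcal{C}(\bS)$ with the secret dirty-paper coding (S-DPC) regions.

\begin{Theo}[\cite{EU1,EU2,LLPS2}]\label{thm:main}
Let $\mathcal{R}_{12}^{\rm S-DPC}(\bS)$ be the set of non-negative triples for which
\begin{align}
R_0&\le\min_{j=1,2}\left[f_j(\bS)-f_j(\bK_1+\bK_2)\right]\\
R_1&\le\left[f_1(\bK_1+\bK_2)-f_1(\bK_2)\right]-\left[f_2(\bK_1+\bK_2)-f_2(\bK_2)\right]\label{eq:R1}\\
R_2&\le f_2(\bK_2)-f_1(\bK_2)\label{eq:R2}
\end{align}
hold for some $\bK_1,\bK_2\succeq\bzero$ with $\bK_1+\bK_2\preceq\bS$. Let $\mathcal{R}_{21}^{\rm S-DPC}(\bS)$ be the same set with the roles of the users exchanged. Then
\begin{align}
\mathcal{C}(\bS)=\mathcal{R}_{12}^{\rm S-DPC}(\bS)=\mathcal{R}_{21}^{\rm S-DPC}(\bS).
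\end{align}
\end{Theo}

The definition of $\mathcal{C}(\bS)$ treats the users symmetrically, so it suffices to prove the first equality. For a fixed $\bK=\bK_1+\bK_2$, the same $\bK_2$ maximizes both (\ref{eq:R1}) and (\ref{eq:R2}). Hence, with
\begin{align}
m(\bK)=\max_{\bzero\preceq\bK_2\preceq\bK}\left[f_1(\bK)-f_1(\bK_2)+f_2(\bK_2)\right] \label{eq:m}
\end{align}
the region $\mathcal{R}_{12}^{\rm S-DPC}(\bS)$ is the union over $\bzero\preceq\bK\preceq\bS$ of the boxes
\begin{align}
R_0\le\min_{j=1,2}\left[f_j(\bS)-f_j(\bK)\right],\qquad
R_1\le m(\bK)-f_2(\bK),\qquad R_2\le m(\bK)-f_1(\bK). \label{eq:box}
\end{align}
Writing $\bK_2=\bK^{1/2}\bQ\bK^{1/2}$ with $\bzero\preceq\bQ\preceq\bI$ shows that $m$ is continuous on $\{\bK\succeq\bzero\}$.

We end this section with two normalizations. By whitening the noise, we take $\bSig_j=\bI$. We also take $\bS\succ\bzero$. Indeed, the case $\bS=\bzero$ is trivial, and otherwise $\bS=\bF\bF^\top$ with $\bF$ of full column rank. Every admissible input lies in the range of $\bF$ almost surely, so replacing $(\bH_j,\bS)$ by $(\bH_j\bF,\bI)$ changes none of the three regions.

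\section{Proof of Theorem~\ref{thm:main}}

We write $\langle\bA,\bB\rangle=\tr(\bA\bB)$ for symmetric matrices. From now on, every noise term has independent standard Gaussian entries. We use two standard facts.

First, $f_{\bG}$ is concave. If $\bG=\bH^\top\bH$ and $\bK\succ\bzero$, then $2f_{\bG}(\bK)=\log|\bK|+\log|\bK^{-1}+\bG|$ and
\begin{align}
2\nabla f_{\bG}(\bK)=\bH^\top(\bI+\bH\bK\bH^\top)^{-1}\bH
=\bK^{-1}-\bK^{-1}(\bK^{-1}+\bG)^{-1}\bK^{-1}. \label{eq:grad}
\end{align}

Second, if $\bH^\top\bH\preceq\tilde\bH^\top\tilde\bH$, then $\bH=\bA\tilde\bH$ for some $\bA$ with $\bA\bA^\top\preceq\bI$. The channel $\bH$ is then a degraded version of $\tilde\bH$, since its output can be generated as
\begin{align}
\bH\bX+\bN=\bA(\tilde\bH\bX+\tilde\bN)+(\bI-\bA\bA^\top)^{1/2}\bN' \label{eq:degrade}
\end{align}
with independent noise $\bN'$. Thus, the information that the output carries about the input or the messages depends on $\bH$ only through $\bH^\top\bH$, and increases with it.

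\subsection{The Gaussian Rates}

Fix $\bK\succ\bzero$. The positive definite matrices $\bK^{-1}+\bG_1$ and $\bK^{-1}+\bG_2$ can be diagonalized by a common congruence. We scale each column of the congruence so that the larger of its two diagonal entries is one. After reordering the columns, we have an invertible $\bT=[\bT_1~\bT_2]$ with
\begin{align}
\bT^\top(\bK^{-1}+\bG_1)\bT=\diag(\bI,\bD_1),\qquad
\bT^\top(\bK^{-1}+\bG_2)\bT=\diag(\bD_2,\bI) \label{eq:T}
\end{align}
where $\bzero\prec\bD_j\preceq\bI$ and the blocks conform to $[\bT_1~\bT_2]$. A block may be empty, in which case its determinant is one. The next lemma says that, to first order at $\bK$, the function $m$ is the rate of a single receiver that is stronger than both users.

\begin{Lem}\label{lem:diag}
Let $\bG^*=(\bT\bT^\top)^{-1}-\bK^{-1}$. Then $\bG^*\succeq\bG_1,\bG_2$, the function $m$ is differentiable at $\bK$, and, for $j=1,2$,
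\begin{align}
m(\bK)=f_{\bG^*}(\bK)=f_j(\bK)-\frac12\log|\bD_j|,\qquad \nabla m(\bK)=\nabla f_{\bG^*}(\bK).
\end{align}
\end{Lem}

\begin{IEEEproof}
Comparing $\bT^\top(\bK^{-1}+\bG^*)\bT=\bI$ with (\ref{eq:T}) gives $\bG^*\succeq\bG_j$ and $f_{\bG^*}(\bK)=f_j(\bK)-\frac12\log|\bD_j|$. Keeping $\bT$ and $\bG^*$ fixed, we claim that every $\bL\succ\bzero$ satisfies
\begin{align}
f_1(\bL)+\frac12\log\frac{|\bT_2^\top(\bL^{-1}+\bG_2)\bT_2|}{|\bT_2^\top(\bL^{-1}+\bG_1)\bT_2|}
\le m(\bL)\le f_{\bG^*}(\bL). \label{eq:sandwich}
\end{align}
For the lower bound, take $\bK_2=\bT_2(\bT_2^\top\bL^{-1}\bT_2)^{-1}\bT_2^\top$. It is admissible because $\bL^{-1/2}\bK_2\bL^{-1/2}$ is an orthogonal projection, and it gives
$|\bI+\bK_2\bG_j|=|\bT_2^\top(\bL^{-1}+\bG_j)\bT_2|/|\bT_2^\top\bL^{-1}\bT_2|$.

For the upper bound, take any $\bzero\preceq\bK_2\preceq\bL$. Let $\bY=\bG^{1/2}(\bX_1+\bX_2)+\bN$, where $\bX_1,\bX_2$ are independent Gaussian vectors with covariance matrices $\bL-\bK_2,\bK_2$. Both $f_{\bG}(\bL)-f_{\bG}(\bK_2)=I(\bX_1;\bY)$ and $f_{\bG}(\bK_2)=I(\bX_2;\bY|\bX_1)$ increase with $\bG$ by (\ref{eq:degrade}). Therefore $f_1(\bL)-f_1(\bK_2)+f_2(\bK_2)\le f_{\bG^*}(\bL)$.

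The two outer functions in (\ref{eq:sandwich}) are smooth, and at $\bL=\bK$ both equal $f_1(\bK)-\frac12\log|\bD_1|$. Their difference is minimized there, so their gradients agree there as well. The function $m$ lies between them, and hence has the same value and gradient.
\end{IEEEproof}

\subsection{Converse}

We fix a code of length $n$ and drop the superscript $n$, so that signals and noises in this subsection are matrices with $n$ columns. For $\bG\succeq\bzero$, we define
\begin{align}
\phi(\bG)=\frac1n I(\bX;\bG^{1/2}\bX+\bN|W_0).
\end{align}
In particular, $I(\bX;\bY_j|W_0)=n\phi(\bG_j)$. We first compare $\phi$ with the tangent planes of the functions $f_{\bG}$.

\begin{Lem}\label{lem:tangent}
For every $\bK\succ\bzero$ and $\tilde\bG\succ\bzero$, there is a symmetric matrix $\bK'\preceq\bS$ such that
\begin{align}
\phi(\bG)\ge f_{\bG}(\bK)+\langle\nabla f_{\bG}(\bK),\bK'-\bK\rangle
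\qquad\text{for all }\bzero\preceq\bG\preceq\tilde\bG \label{eq:tangent}
\end{align}
with equality for $\bG=\tilde\bG$.
\end{Lem}

\begin{IEEEproof}
For a given $\bG$, we set
\begin{align}
\bH=\bG^{1/2},\qquad \bP=\bI+\bH\bK\bH,\qquad \bJ=\bP^{-1/2}\bH,\qquad \bZ=\bP^{-1/2}(\bH\bX+\bN)
\end{align}
so that $\nabla f_{\bG}(\bK)=\frac12\bJ^\top\bJ$. With independent noise $\bXi$, let $\hat\bZ_s=E[\bZ|W_0,\sqrt s\,\bZ+\bXi]$ and
\begin{align}
\bM(s)=\frac1n E\left[(\bZ-\hat\bZ_s)(\bZ-\hat\bZ_s)^\top\right]-\frac{\bI}{1+s}.
\end{align}
A tilde marks the same objects for $\tilde\bG$.

\emph{Step 1: An integral formula.} The I-MMSE identity \cite[Theorem~2]{GSV} states that, for any random vector $\bZ$ with finite second moment, the derivative of $I(\bZ;\sqrt s\,\bZ+\bXi)$ in $s$ is half the MMSE of $\bZ$ given $\sqrt s\,\bZ+\bXi$. Applying it for each value of $W_0$ and averaging, we get
\begin{align}
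\frac12\int_0^\sigma\tr\bM(s)\,ds=\frac1n h(\bZ+\bXi/\sqrt\sigma\,|W_0)-\frac t2\log\frac{2\pi e(1+\sigma)}{\sigma}.
\end{align}
The entropy on the right exceeds $h(\bZ|W_0)$ by $I(\bXi;\bZ+\bXi/\sqrt\sigma\,|W_0)$. Revealing $\bX$ bounds this excess by $\frac n2\log|\bI+\bP/\sigma|$, which vanishes as $\sigma\to\infty$. Hence
\begin{align}
\frac12\int_0^\infty\tr\bM(s)\,ds=\frac1n h(\bZ|W_0)-\frac t2\log(2\pi e)=\phi(\bG)-f_{\bG}(\bK). \label{eq:integral}
\end{align}

\emph{Step 2: The matrix $\bK'$.} The linear estimate $\frac{\sqrt s}{1+s}(\sqrt s\,\tilde\bZ+\bXi)$ of $\tilde\bZ$ has error $(\tilde\bZ-\sqrt s\,\bXi)/(1+s)$. The conditional mean has a smaller error matrix, so
\begin{align}
\tilde\bM(s)\preceq\frac{\frac1nE[\tilde\bZ\tilde\bZ^\top]-\bI}{(1+s)^2}
\preceq\frac{\tilde\bJ(\bS-\bK)\tilde\bJ^\top}{(1+s)^2} \label{eq:linear}
\end{align}
where the second inequality is due to (\ref{eq:cov}). The difference between the two ends of (\ref{eq:linear}) is positive semi-definite, and its trace has a finite integral by (\ref{eq:integral}). Thus $\tilde\bM$ is integrable. Since $\tilde\bJ$ is invertible, we can define $\bK'$ by
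\begin{align}
\tilde\bJ(\bK'-\bK)\tilde\bJ^\top=\int_0^\infty\tilde\bM(s)\,ds. \label{eq:Kprime}
\end{align}
Integrating (\ref{eq:linear}) gives $\bK'\preceq\bS$. Taking the trace of (\ref{eq:Kprime}) and using (\ref{eq:integral}) gives equality in (\ref{eq:tangent}) for $\bG=\tilde\bG$.

\emph{Step 3: Weaker receivers.} Let $\bG\preceq\tilde\bG$ and $\bA=\bH\tilde\bH^{-1}$. By (\ref{eq:degrade}), we can write
\begin{align}
\bZ=\bB\tilde\bZ+\bC\bN',\qquad \bB=\bP^{-1/2}\bA\tilde\bP^{1/2},\qquad \bC=\bP^{-1/2}(\bI-\bA\bA^\top)^{1/2}.
\end{align}
Here $\bB\tilde\bJ=\bJ$. Also $\bB\bB^\top+\bC\bC^\top=\bI$, because $\bA\tilde\bP\bA^\top+\bI-\bA\bA^\top=\bP$. We may therefore take $\bXi=\bB\bXi_1+\bC\bXi_2$ with independent noises $\bXi_1,\bXi_2$. Then $\sqrt s\,\bZ+\bXi$ is a function of the pair $(\sqrt s\,\tilde\bZ+\bXi_1,\sqrt s\,\bN'+\bXi_2)$, and observing this pair can only reduce the error matrix of $\bZ$. Given $W_0$ and the pair, $\tilde\bZ$ and $\bN'$ are estimated separately, with independent errors, and the error matrix of $\bN'$ is $\bI/(1+s)$ per column. Consequently,
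\begin{align}
\bM(s)\succeq\bB\left(\tilde\bM(s)+\frac{\bI}{1+s}\right)\bB^\top+\frac{\bC\bC^\top}{1+s}-\frac{\bI}{1+s}
=\bB\tilde\bM(s)\bB^\top.
\end{align}
We integrate the trace and use (\ref{eq:integral}) and (\ref{eq:Kprime}). This gives
$\phi(\bG)-f_{\bG}(\bK)\ge\frac12\tr\left(\bJ(\bK'-\bK)\bJ^\top\right)$, which is (\ref{eq:tangent}).
\end{IEEEproof}

We next choose a covariance matrix for the code. The idea is to maximize $m(\bK)$ subject to $f_j(\bK)\le\phi(\bG_j)$, and to observe that moving from $\bK$ toward $\bK'$ preserves these constraints. Since $\bK'$ need not be positive semi-definite, we add a small logarithmic term that keeps the maximizer non-singular.

\begin{Lem}\label{lem:compare}
For every $\epsilon>0$, there are $\bzero\prec\bK\preceq\bS$ and $\tilde\bG\succeq\bG_1,\bG_2$ such that
\begin{align}
\phi(\bG_j)\ge f_j(\bK)-\epsilon,\quad j=1,2,\qquad\text{and}\qquad
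\phi(\tilde\bG)\le m(\bK)+\frac{t\epsilon}{2}.
\end{align}
\end{Lem}

\begin{IEEEproof}
Let $\bK$ maximize $F(\bK)=m(\bK)+\frac\epsilon2\log|\bK|$ over the compact set
\begin{align}
\mathcal{K}=\left\{\bzero\preceq\bK\preceq\bS:~f_j(\bK)\le\phi(\bG_j)+\epsilon,~j=1,2\right\}.
\end{align}
This set contains small positive multiples of $\bS$, and $F\to-\infty$ as $|\bK|\to0$. Hence a maximizer exists and is positive definite. We take $\bG^*$ from Lemma~\ref{lem:diag} and define $\tilde\bG$ by
\begin{align}
\bK^{-1}+\tilde\bG=(1+\epsilon)(\bK^{-1}+\bG^*).
\end{align}
Then $\tilde\bG\succ\bG^*\succeq\bG_1,\bG_2$. Moreover, Lemma~\ref{lem:diag} and (\ref{eq:grad}) give
\begin{align}
f_{\tilde\bG}(\bK)=m(\bK)+\frac t2\log(1+\epsilon),\qquad
(1+\epsilon)\nabla f_{\tilde\bG}(\bK)=\nabla f_{\bG^*}(\bK)+\frac\epsilon2\bK^{-1}=\nabla F(\bK). \label{eq:absorb}
\end{align}
Let $\bK'$ be given by Lemma~\ref{lem:tangent}, and let $\bK_\theta=\bK+\theta(\bK'-\bK)$. For small $\theta>0$ we have $\bzero\prec\bK_\theta\preceq\bS$. By the concavity of $f_j$ and (\ref{eq:tangent}),
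\begin{align}
f_j(\bK_\theta)\le f_j(\bK)+\theta\langle\nabla f_j(\bK),\bK'-\bK\rangle
\le(1-\theta)f_j(\bK)+\theta\phi(\bG_j)\le\phi(\bG_j)+\epsilon.
\end{align}
Thus $\bK_\theta\in\mathcal{K}$, and the maximality of $\bK$ implies
\begin{align}
0\ge\langle\nabla F(\bK),\bK'-\bK\rangle=(1+\epsilon)\left[\phi(\tilde\bG)-f_{\tilde\bG}(\bK)\right]
\end{align}
where the equality comes from (\ref{eq:absorb}) and the equality case of Lemma~\ref{lem:tangent}. The first identity in (\ref{eq:absorb}) now gives the bound on $\phi(\tilde\bG)$.
\end{IEEEproof}

It remains to apply Fano's inequality. Consider a sequence of codes achieving $(R_0,R_1,R_2)$. For the code of length $n$, we take $\bK$ and $\tilde\bG$ from Lemma~\ref{lem:compare} with $\epsilon=1/n$, and set $\tilde\bY=\tilde\bG^{1/2}\bX+\tilde\bN$. For $j=1,2$, the common rate satisfies
\begin{align}
nR_0\le I(W_0;\bY_j)+o(n)=I(\bX;\bY_j)-n\phi(\bG_j)+o(n)\le n\left[f_j(\bS)-f_j(\bK)\right]+o(n) \label{eq:common}
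\end{align}
by the maximum entropy theorem and Lemma~\ref{lem:compare}. For $\{j,k\}=\{1,2\}$, the confidential rates satisfy
\begin{align}
nR_j&\le I(W_j;\bY_j|W_0)-I(W_j;\bY_k|W_0)+o(n) \label{eq:c1}\\
&\le I(W_j;\tilde\bY|W_0)-I(W_j;\bY_k|W_0)+o(n) \label{eq:c2}\\
&=n\left[\phi(\tilde\bG)-\phi(\bG_k)\right]-\left[I(\bX;\tilde\bY|W_0,W_j)-I(\bX;\bY_k|W_0,W_j)\right]+o(n) \label{eq:c3}\\
&\le n\left[\phi(\tilde\bG)-\phi(\bG_k)\right]+o(n) \label{eq:c4}\\
&\le n\left[m(\bK)-f_k(\bK)\right]+o(n) \label{eq:c5}
\end{align}
where (\ref{eq:c1}) is due to Fano's inequality and (\ref{eq:secrecy}), (\ref{eq:c2}) and (\ref{eq:c4}) hold because $\bY_1,\bY_2$ are degraded versions of $\tilde\bY$, (\ref{eq:c3}) is the chain rule, and (\ref{eq:c5}) comes from Lemma~\ref{lem:compare}. The matrix $\bK$ depends on $n$, but it stays in the compact set $\{\bzero\preceq\bK\preceq\bS\}$. By continuity, any of its limit points satisfies (\ref{eq:box}). The union of the boxes is closed for the same reason, so $\mathcal{C}(\bS)\subseteq\mathcal{R}_{12}^{\rm S-DPC}(\bS)$.

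\subsection{Achievability}

We return to single-letter notation and use the inner bound of Xu, Cao and Chen \cite[Theorem~1]{XCC} in the following form. That reference treats discrete channels, so for completeness we prove this form in the Appendix.

\begin{Lem}\label{lem:code}
Let $(\bU,\bV_1,\bV_2)$ be zero-mean Gaussian with a non-singular covariance matrix, where $\bU$ is independent of $(\bV_1,\bV_2)$. Let $\bX$ be a linear function of them with $E[\bX\bX^\top]\prec\bS$. Then $\mathcal{C}(\bS)$ contains all non-negative triples with
\begin{align}
R_0\le\min_{j=1,2}I(\bU;\bY_j),\qquad
R_j\le I(\bV_j;\bY_j|\bU)-I(\bV_j;\bV_k,\bY_k|\bU),\quad\{j,k\}=\{1,2\}.
\end{align}
\end{Lem}

Let $\bzero\prec\bK\prec\bS'\prec\bS$, and take $\bT$ from (\ref{eq:T}). We set $\bX=\bU+\bT_1\bV_1+\bT_2\bV_2$, where $\bU$ has covariance matrix $\bS'-\bK$ and $(\bV_1,\bV_2)$ has covariance matrix $(\bT^\top\bK^{-1}\bT)^{-1}$. Then $E[\bX\bX^\top]=\bS'$ and $I(\bU;\bY_j)=f_j(\bS')-f_j(\bK)$.

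Given $(\bU,\bY_j)$, the inverse covariance matrix of $(\bV_1,\bV_2)$ is $\bT^\top(\bK^{-1}+\bG_j)\bT$, which is block diagonal by (\ref{eq:T}). Thus $\bV_1$ and $\bV_2$ are conditionally independent given $\bU$ and either output, and the bound on $R_j$ equals
\begin{align}
h(\bV_j|\bU,\bY_k)-h(\bV_j|\bU,\bY_j)=-\frac12\log|\bD_k|=m(\bK)-f_k(\bK)
\end{align}
where the last step is due to Lemma~\ref{lem:diag}. Letting $\bS'\to\bS$ shows that $\mathcal{C}(\bS)$ contains the box (\ref{eq:box}) whenever $\bzero\prec\bK\prec\bS$. Since $\mathcal{C}(\bS)$ is closed and $m$ is continuous, the same holds for all $\bzero\preceq\bK\preceq\bS$. This proves Theorem~\ref{thm:main}.

\section{Connections to the Channel with Common and Private Messages}

In \cite{EU1}, Theorem~\ref{thm:main} is explained intuitively through a result of Weingarten \cite{Wthesis} on the channel without secrecy constraints: for each common rate, dirty-paper coding with either encoding order attains the largest private sum rate. The proof above shows that the two converses follow from one statement, because Lemma~\ref{lem:compare} makes no use of secrecy.

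Indeed, for a code with private messages, (\ref{eq:common}) is unchanged, and Fano's inequality and degradedness give
\begin{align}
n(R_1+R_2)\le I(W_1;\tilde\bY^n|W_0)+I(W_2;\tilde\bY^n|W_0,W_1)+o(n)
\le n\phi(\tilde\bG)+o(n)\le n\,m(\bK)+o(n).
\end{align}
By (\ref{eq:m}), $m(\bK)$ is the best dirty-paper sum rate for one encoding order and total private covariance matrix $\bK$. This is the converse part of Weingarten's result for that order. The order is immaterial in both problems because $m(\bK)=f_{\bG^*}(\bK)$ for $\bK\succ\bzero$, and the construction of $\bG^*$ is symmetric in the users. The entire capacity region with private messages was later obtained in \cite{GN}.

\section{Conclusions}

We gave a short proof for the capacity region of the Gaussian MIMO broadcast channel with common and confidential messages. The converse applies a tangent plane inequality directly to the code, and then takes one directional derivative. A single simultaneous diagonalization supplies both the stronger receiver used in the converse and the auxiliary random vectors used for achievability.

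\appendix[Proof of Lemma~\ref{lem:code}]

The argument is standard: we combine a likelihood encoder, as in \cite{YAG}, with the soft covering lemma \cite{HV,Cuff}. That lemma concerns a memoryless channel and a random i.i.d.\ codebook whose rate exceeds the input-output mutual information. It states that the output distribution of a uniformly chosen codeword approaches the i.i.d.\ output distribution in expected $L^1$ distance.

We may assume that each rate is either zero or strictly below its bound. Throughout, $\{j,k\}=\{1,2\}$. Choose $\rho_j>I(\bV_j;\bV_k,\bY_k|\bU)$ such that $R_j+\rho_j<I(\bV_j;\bY_j|\bU)$ if $R_j>0$, and let $L_j=\lceil e^{n\rho_j}\rceil$. Draw independent codewords $\bU^n(w_0)$ and $\bV_j^n(w_j,l_j)$, $1\le l_j\le L_j$, i.i.d.\ from the respective marginals. Given the messages, assign to $(l_1,l_2)$ the weight
\begin{align}
\frac{1}{L_1L_2}\,\frac{p(v_1^n,v_2^n)}{p(v_1^n)\,p(v_2^n)},\qquad v_j^n=\bV_j^n(w_j,l_j).
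\end{align}
The encoder selects a pair with probability proportional to its weight, and applies the linear map to the three selected codewords.

Let $\mathsf P$ be the joint law of the codebook, messages, indices and outputs. Let $\mathsf Q$ be defined in the same way with the weights left unnormalized. Each weight has mean $1/(L_1L_2)$, so $\mathsf Q$ is a probability law, and under it the selected codewords are i.i.d.\ copies of $(\bU,\bV_1,\bV_2)$. Finally, let $\mathsf Q_k$ be the law in which the codebook and messages are as under $\mathsf P$, the index $l_k$ is uniform and independent of them, and $\bY_k^n$ is the output of the memoryless channel $p(y_k|u,v_k)$ with inputs $\bU^n(w_0),\bV_k^n(w_k,l_k)$.

We sum $\mathsf Q$ over $l_j$ and use the identity
\begin{align}
p(u)\,p(v_k)\,\frac{p(v_1,v_2)}{p(v_1)p(v_2)}\,p(y_k|u,v_1,v_2)=p(u,v_k,y_k|v_j).
\end{align}
This shows that the $L^1$ distance between $\mathsf Q_k$ and the corresponding marginal of $\mathsf Q$ is
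\begin{align}
\delta_k=E\left\|\frac1{L_j}\sum_{l=1}^{L_j}p\left(u^n,v_k^n,y_k^n\,\middle|\,\bV_j^n(1,l)\right)-p(u^n,v_k^n,y_k^n)\right\|_1.
\end{align}
Since $\rho_j>I(\bV_j;\bU,\bV_k,\bY_k)$, soft covering gives $\delta_k\to0$. The laws $\mathsf P$ and $\mathsf Q$ differ only in the marginal of the codebook and messages, on which $\mathsf P$ agrees with $\mathsf Q_k$. Hence $\|\mathsf P-\mathsf Q\|_1\le\delta_k$ as well. We now note three facts.
\begin{itemize}
\item Under $\mathsf Q$, the event $\frac1n\bX^n(\bX^n)^\top\not\preceq\bS$ has vanishing probability by the law of large numbers. We let the encoder send $\bzero$ on this event. This enforces (\ref{eq:cov}), even for each codeword, and changes $\mathsf P$ by $o(1)$.
\item Under $\mathsf Q_k$, user $k$ can decode $W_0$ and then $(W_k,l_k)$ with vanishing average error probability, by two applications of the point-to-point random coding theorem. A stage whose message rate is zero is skipped.
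\item Under $\mathsf Q_k$, for every codebook, $W_j$ is independent of $(W_0,W_k,\bY_k^n)$.
\end{itemize}
Thus some sequence of codebooks has vanishing error probabilities and, for both $k$, induces a law of $(W_0,W_1,W_2,\bY_k^n)$ within total variation $\delta\to0$ of a law with this independence. Coupling the two laws and conditioning on whether they agree gives $I(W_j;W_0,W_k,\bY_k^n)\le\log2+\delta H(W_j)=o(n)$, which is (\ref{eq:secrecy}).

\end{document}
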